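\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title[Completely positive entropy and chaos over free groups]
{Completely positive entropy, stable sets and mean Li-Yorke chaos in Markov actions of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a mixing Markov chain over a non-abelian free group has completely positive Rokhlin entropy below the Kesten-Stigum threshold, and not above it. Applications are given to Potts models and to group shifts. For subshifts of finite type over free groups, positive entropy implies mean Li-Yorke chaos along every averaging sequence, although all stable sets may be trivial.
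\end{abstract}

\maketitle

\section{Introduction}

Let a countable group $G$ act continuously on a compact metric space $(X,\rho)$. A basic problem is to decide when such a $G$-system has positive entropy, and which kinds of chaotic behavior then follow.

For $G=\mathbb Z$, positive entropy gives Li-Yorke chaos by Blanchard, Glasner, Kolyada and Maass \cite{BGKM}, and mean Li-Yorke chaos by Downarowicz \cite{D}; see also \cite{HLY}. Huang, Xu and Yi \cite{HXY} studied stable sets for certain orderable amenable groups. For bi-orderable amenable groups, Huang and Jin \cite{HJ} found mean Li-Yorke Cantor sets in the closures of stable sets, and they raised the question of general groups. Their argument takes place in the fibers over the Pinsker $\sigma$-algebra, which is identified by means of the Pinsker formula.

Outside the amenable class, Kerr and Li \cite{KL} derived Li-Yorke chaos from positive sofic entropy. Recently Liu \cite{Liu} derived Li-Yorke chaos along any infinite sequence from positive sofic or Rokhlin entropy, again by working over the Pinsker $\sigma$-algebra. This $\sigma$-algebra is poorly understood. Consider free groups, the first examples of bi-orderable groups which are not amenable. Over $\mathbb Z$, every mixing Markov chain has trivial Pinsker $\sigma$-algebra. To our knowledge, no counterpart of this classical fact is available for free groups. Seward \cite{S2} gave a necessary spectral condition. The known positive results, such as those for Bernoulli shifts \cite{Ke}, coinduced actions \cite{AB} and certain parity check shifts \cite{ABS}, are obtained by counting models over a sofic approximation.

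In this paper we determine the threshold at which the Pinsker $\sigma$-algebra of a Markov chain over a free group becomes non-trivial. We then examine which conclusions of \cite{HJ} survive for free groups. We first fix the notions involved.

From now on $G$ is the free group with a basis $\Sigma$ of size $r$, $2\le r<\infty$. We put $\Sigma^\pm=\Sigma\cup\Sigma^{-1}$ and view $G$ as the tree with edges $\{g,gs\}$, $s\in\Sigma$, and word length $|g|$. For a finite set $A$, the group acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. Let $\alpha$ be the partition of $A^G$ according to $x(e)$. For a partition $\beta$ and $T\subset G$ write $\beta^T=\bigvee_{g\in T}g\beta$. Thus $\alpha^T$ records $x|_T$.

Let $\mu$ be an ergodic invariant measure on $A^G$. The {\it Rokhlin entropy} of $\mu$ is the infimum of the Shannon entropies $H(\beta)$ of countable generating partitions. The {\it (outer) Pinsker $\sigma$-algebra} consists of the sets $E$ such that for every $\epsilon>0$ there is a countable partition $\beta$ with $H(\beta)<\epsilon$ and $E\in\beta^G$ (mod $\mu$). If it is trivial, $\mu$ has {\it completely positive entropy}. This is the property CPE$^+$ of \cite{S2}. It implies that every non-trivial factor has positive Rokhlin entropy.

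An invariant probability measure $\mu$ on $A^G$ is a {\it Markov chain} if, given $x(e)$, the restrictions of $x$ to the $2r$ components of $G\setminus\{e\}$ are independent. We always assume that $|A|\ge2$ and that the law $\pi$ of $x(e)$ has full support. Let $V$ be the space of real functions of mean zero in $L^2(A,\pi)$, and define $P_g:V\to V$ by $(P_gu)(a)=\E\big(u(x(g))\mid x(e)=a\big)$. Then $P_g^*=P_{g^{-1}}$, and $P_{gh}=P_gP_h$ whenever $|gh|=|g|+|h|$. Hence we may put
\[
\sigma_n=\Big(\sum_{|g|=n}\|P_g\|^2\Big)^{1/2},\qquad \kappa(\mu)=\lim_{n\to\infty}\sigma_n^{2/n}.
\]
If all edges carry the same reversible transition matrix, and $\lambda$ is its second eigenvalue in modulus, then $\kappa(\mu)=(2r-1)\lambda^2$. So $\kappa(\mu)=1$ is the {\it Kesten-Stigum threshold} \cite{KS}.

\medskip

The main result is as follows, where $I$ denotes mutual information.

\begin{Theorem}\label{thm1}
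Let $\mu$ be a mixing Markov chain over $G$.
\begin{itemize}
\item[{\rm 1)}] If $\kappa(\mu)<1$, then $\mu$ has completely positive entropy. In fact, for each finite $K\subset G$ there is $C_K<\infty$ such that
\begin{equation}\label{main}
I(\alpha^K;\beta^G)\le C_K\,H(\beta)
\end{equation}
for every countable measurable partition $\beta$.
\item[{\rm 2)}] If $\kappa(\mu)>1$, then the Pinsker $\sigma$-algebra of $\mu$ is non-trivial.
\end{itemize}
\end{Theorem}

Part 2) is a short consequence of \cite{S2}, and the new content is part 1). We do not decide the critical case $\kappa(\mu)=1$. Janson and Mossel \cite{JM} showed that the same threshold governs reconstruction from very noisy, independent observations of single coordinates. In \eqref{main} the observation $\beta$ may depend on the whole configuration in an arbitrary way.

We give two families of examples. The {\it $q$-state Potts chain} with parameter $\theta$, where $\theta\ge-1/(q-1)$ and $|\theta|<1$, has uniform $\pi$ and $P_s=\theta\cdot\mathrm{id}$ for $s\in\Sigma$. The value $\theta=-1/(q-1)$ gives the uniformly random proper $q$-coloring of the tree. Theorem \ref{thm1} immediately yields the following.

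\begin{Corollary}\label{cor1}
The Potts chain has completely positive entropy if $(2r-1)\theta^2<1$, and does not if $(2r-1)\theta^2>1$. In particular, for $q\ge3$ the random proper $q$-coloring has completely positive entropy when $2r-1<(q-1)^2$.
\end{Corollary}

For $r\ge q\log q$, Bowen's $f$-invariant of the coloring, $\log q+r\log(1-1/q)$, is negative, and a large random $2r$-regular graph has no proper $q$-coloring. Thus the entropy is completely positive far beyond the range in which it can be detected by counting models on random graphs.

\begin{Corollary}\label{cor2}
Let $A$ be a finite group and let $X\le A^G$ be a non-trivial closed invariant subgroup of finite type. If the Haar measure of $X$ is mixing, then it has completely positive entropy.
\end{Corollary}

This is false for $\mathbb Z^2$, by Ledrappier's example.

\medskip

We turn to chaos. Let $\mathcal F=\{F_n\}$ be a sequence of finite subsets of $G$ and let $\eta>0$. A set $K\subset X$ is a {\it mean Li-Yorke set with modulus $\eta$} for $\mathcal F$ if all distinct $x,y\in K$ satisfy
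\[
\liminf_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}\rho(gx,gy)=0,\qquad
\limsup_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}\rho(gx,gy)\ge\eta .
\]
For infinite $S\subset G$, the {\it $S$-stable set} $W_S(x,G)$ consists of the points $y$ such that $\rho(sx,sy)\to0$ as $s\to\infty$ in $S$.

For systems of finite type, the mean Li-Yorke part of \cite[Theorem 1.1]{HJ} extends to free groups, with no condition on the shape of the sets $F_n$.

\begin{Theorem}\label{thm2}
Let $X\subset A^G$ be a subshift of finite type carrying an ergodic, essentially free invariant measure of positive Rokhlin entropy. Then there is $\eta>0$ such that, for every sequence $\mathcal F$ with $|F_n|\to\infty$, the space $X$ contains a Cantor set which is a mean Li-Yorke set with modulus $\eta$ for $\mathcal F$.
\end{Theorem}

The part concerning stable sets does not extend, and neither does the Pinsker formula $h_\mu(G,\alpha)=H(\alpha|\alpha^\Phi)$ for an algebraic past $\Phi$.

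\begin{Theorem}\label{thm3}
Let $a,b\in\Sigma$ be distinct, and let $\mu$ be the Haar measure of
\[
X=\{x\in(\mathbb Z/2)^G: x(g)+x(ga)+x(gb)=0\text{ for all }g\in G\}.
\]
Then $\mu$ has completely positive entropy. However, there are a bi-invariant order on $G$, with algebraic past $\Phi=\{g:g<e\}$, and an infinite set $S\subset G$ with $\sharp\{s\in S:s<g\}<\infty$ for all $g$, such that $H(\alpha|\alpha^\Phi)=0$ and $W_S(x,G)=\{x\}$ for every $x\in X$.
\end{Theorem}

The proof of Theorem \ref{thm1} uses no finite models. We pass from $\beta$ to $\beta^G$ by adding one translate at a time. Along the way Bowen's functional $F$ stays below $H(\beta)$, and the information about $x(e)$ grows in small steps. The main point (Proposition \ref{barrier}) is that $F$ bounds this information whenever the latter is small, so that it can never become large. The functional $F$ and its monotonicity are due to Bowen \cite{B1,B2}. The idea of such a barrier comes from the statistical physics of inference \cite{DKMZ}, and the operator $L_t$ in the proof is a form of the Bethe Hessian and the Ihara-Bass formula; see \cite{WF}. Estimate \eqref{small} is analogous to bounds for factors of i.i.d.\ processes in \cite{CHV}, and Lemma \ref{tree} is related to the concentration inequalities of \cite{Sh}.

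\medskip

Section 2 collects the entropy inequalities that we need. Theorem \ref{thm1} and Corollary \ref{cor2} are proved in Section 3, and Theorems \ref{thm2} and \ref{thm3} in Section 4.

\section{Preliminaries}

In Sections 2 and 3, $\mu$ is a mixing Markov chain on $X=A^G$, and $d=2r$. Partitions are finite and measurable, and null sets are ignored. The letters $C$, $C_T$ denote constants depending only on $\mu$, and on $T$, which may change from line to line. We write $B_n=\{g:|g|\le n\}$, $\pi_*=\min_a\pi(a)$, and $\mu_T$ for the law of $x|_T$.

The action is essentially free. Indeed, let $g\ne e$ and let $E$ be the intersection of the fixed point set of $g$ with an atom of $\alpha$. Then $\mu(E)=\mu(E\cap g^nE)\to\mu(E)^2$ and $\mu(E)<1$, so $\mu(E)=0$.

Let $D(\cdot\|\cdot)$ denote relative entropy. We use its convexity, its chain rule, and the standard inequalities
\begin{align}
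&D(\nu\|\nu')\ge\tfrac12\|\nu-\nu'\|_1^2,\qquad D(\nu\|\nu')\ge\sum\big(\sqrt\nu-\sqrt{\nu'}\big)^2,\label{pinsker}\\
&D(\nu\|\nu')\ge\int\Psi\,d\nu-\log\int e^\Psi d\nu'\quad\text{for every function }\Psi.\label{DV}
\end{align}
Write $|\cdot|$ for the norm of $V$. If $\nu=(1+\phi)\pi$ is a probability measure on $A$, then $\phi\in V$, $D(\nu\|\pi)\le\log(1/\pi_*)$, and
\begin{equation}\label{quad}
\tfrac12\pi_*|\phi|^2\le D(\nu\|\pi)\le|\phi|^2,\qquad D(\nu\|\pi)=\big(\tfrac12+O(|\phi|)\big)|\phi|^2 .
\end{equation}

Bowen's functional is
\[
F(\gamma)=\sum_{s\in\Sigma}H(\gamma\vee s\gamma)-(d-1)H(\gamma)=H(\gamma)-\sum_{s\in\Sigma}I(\gamma;s\gamma).
\]

\begin{Lemma}[Bowen \cite{B1}]\label{split}
Let $\gamma$ and $\zeta$ be partitions.
\begin{itemize}
\item[{\rm 1)}] $F(\gamma\vee\zeta)\le F(\gamma)+H(\zeta|\gamma)$.
\item[{\rm 2)}] If $\zeta\preceq\gamma\vee s\gamma$ for some $s\in\Sigma^\pm$, then $F(\gamma\vee\zeta)\le F(\gamma)$.
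\item[{\rm 3)}] The number $\inf_nF(\gamma^{B_n})$ is the same for all generating partitions $\gamma$.
\end{itemize}
\end{Lemma}

Part 3) is the main theorem of \cite{B1}. For 1) and 2), note that on replacing $\gamma$ by $\gamma\vee\zeta$, each of the $r$ terms $H(\gamma\vee s\gamma)$ grows by at most $2H(\zeta|\gamma)$. In case 2), one of them grows by at most $H(\zeta|\gamma)$.

For a finite subtree $T$ with edge set $E(T)$ put
\[
\Delta_\gamma(T)=|T|H(\gamma)-\sum_{\{g,h\}\in E(T)}I(g\gamma;h\gamma)-H(\gamma^T).
\]
This vanishes on single vertices and single edges. If two subtrees intersect, the submodularity of entropy gives
\begin{equation}\label{super}
\Delta_\gamma(T_1\cup T_2)+\Delta_\gamma(T_1\cap T_2)\ge\Delta_\gamma(T_1)+\Delta_\gamma(T_2).
\end{equation}
If $T_1\cap T_2=\{g\}$, then more precisely
\begin{equation}\label{glue}
\Delta_\gamma(T_1\cup T_2)=\Delta_\gamma(T_1)+\Delta_\gamma(T_2)+I(\gamma^{T_1};\gamma^{T_2}|g\gamma).
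\end{equation}
Hence $\Delta_\gamma$ is non-negative and increasing in $T$, and $\Delta_\alpha=0$ by the Markov property. Finally, define
\begin{align*}
J(\gamma)&=\sum_{s\in\Sigma}I(\gamma\vee s\gamma;\alpha\vee s\alpha)-(d-1)I(\gamma;\alpha)\\
&=F(\gamma)+F(\alpha)-F(\gamma\vee\alpha).
\end{align*}

\begin{Lemma}\label{defect}
For every partition $\gamma$ we have $J(\gamma)\le F(\gamma)$. For every finite subtree $T$,
\[
I(\gamma^T;\alpha^T)+\Delta_\gamma(T)\le C_T\big(F(\gamma)+(d-1)I(\gamma;\alpha)\big).
\]
\end{Lemma}

\begin{proof}
For a partition $\zeta$ put $a_n=\Delta_\zeta(B_n)$ and $b_n=\sum_{s\in\Sigma}\Delta_\zeta(B_n\cup sB_n)$. We have $|B_n\cup sB_n|=|B_n|+(d-1)^n$ and $(r-1)|B_n|=r(d-1)^n-1$, so
\[
\sum_{s\in\Sigma}|B_n\cup sB_n|-(d-1)|B_n|=1 .
\]
The same signed count of edges therefore equals $r$. By symmetry it equals $1$ for the edges labeled by any one generator. Consequently
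\begin{equation}\label{ab}
F(\zeta)-F(\zeta^{B_n})=b_n-(d-1)a_n .
\end{equation}
Taking $\zeta=\alpha$ gives $F(\alpha^{B_n})=F(\alpha)$ for all $n$.

Now let $\zeta=\gamma\vee\alpha$, which is generating. By Lemma \ref{split}, $F(\zeta^{B_n})\ge F(\alpha)$ for all $n\ge0$. In particular $\delta:=F(\zeta)-F(\alpha)\ge0$, that is, $J(\gamma)\le F(\gamma)$. By \eqref{ab}, $b_n\le(d-1)a_n+\delta$. Since $B_n\cap sB_n=B_{n-1}\cup sB_{n-1}$, \eqref{super} gives $b_n+b_{n-1}\ge da_n$, and so $a_n\le b_{n-1}+\delta$. As $a_0=b_0=0$, induction gives $\Delta_\zeta(T)\le C_T\delta$.

We may enlarge $T$ so that it has an edge. Since $\Delta_\alpha=0$,
\begin{align*}
I(\gamma^T;\alpha^T)+\Delta_\gamma(T)={}&\sum_{\{g,h\}\in E(T)}I(g\gamma\vee h\gamma;g\alpha\vee h\alpha)\\
&-\sum_{g\in T}(\deg_Tg-1)I(\gamma;\alpha)+\Delta_\zeta(T).
\end{align*}
This is at most $C_T\big(\sum_{s\in\Sigma}I(\gamma\vee s\gamma;\alpha\vee s\alpha)+\delta\big)$, and the expression in brackets equals $F(\gamma)+(d-1)I(\gamma;\alpha)$.
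\end{proof}

For $W\subset X$ and $x\in W$, the {\it cluster} of $x$ in $W$ is the connected component of $e$ in $\{g\in G:g^{-1}x\in W\}$.

\begin{Lemma}\label{cut}
For every $\theta>0$ there is $p_0>0$ with the following property. Every measurable set $W$ with $\mu(W)\le p_0$ has a measurable subset $W'$ such that $\mu(W\setminus W')\le\theta\mu(W)$ and the clusters in $W'$ have bounded size.
\end{Lemma}

\begin{proof}
We first show that if $0<p=\mu(W)\le1/2$, then
\begin{equation}\label{small}
\sum_{s\in\Sigma}\mu(W\cap sW)\le p+\frac{Cp}{\log(1/p)} .
\end{equation}
Let $\omega=\{W,X\setminus W\}$. The measure $\mu(\cdot|X\setminus W)$ has density at most $1/(1-p)$, so $I(\omega;\alpha)\le p\log(1/\pi_*)-\log(1-p)\le Cp$. By Lemma \ref{defect}, $F(\omega)\ge-Cp$. Therefore
\[
\sum_{s\in\Sigma}I(\omega;s\omega)\le H(\omega)+Cp\le p\log(1/p)+Cp .
\]
On the other hand, apply \eqref{DV} to the joint law of $(\omega,s\omega)$ and the product of its marginals, with $\Psi=\log(1/p)$ at the pair $(W,sW)$ and $\Psi=0$ elsewhere. This gives $I(\omega;s\omega)\ge\mu(W\cap sW)\log(1/p)-p$, and \eqref{small} follows.

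Join $x$ to $s^{-1}x$ when both lie in $W$ and $s\in\Sigma^\pm$. As the action is free, this graph is a forest. Let $W_\infty$ be the union of its bi-infinite paths. Each point of $W_\infty$ has at least two neighbors in $W_\infty$. Let $W_3$ be the set of those having at least three. Applying \eqref{small} to $W_\infty$ gives $\mu(W_3)\le Cp/\log(1/p)$, which is at most $\theta p/2$ for small $p$.

Every component of $W\setminus W_3$ has at most two ends. A probability measure preserving forest with this property generates a hyperfinite equivalence relation \cite{Ad,CFW}. Write this relation as an increasing union of finite relations $\mathcal R_n$. Delete the points having a neighbor outside their $\mathcal R_n$-class, and the points whose $\mathcal R_n$-class has more than $N$ elements. For large $n$ and then large $N$, this removes measure at most $\theta p/2$. The remaining set is the required $W'$.
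\end{proof}

\section{Proof of Theorem \ref{thm1}}

The condition $\kappa(\mu)<1$ says that $\sigma_n$ decays exponentially. It enters through the next two lemmas.

\begin{Lemma}\label{tree}
If $\kappa(\mu)<1$, there is $c_1>0$ such that for every finite subtree $T$ and every probability measure $\nu\ll\mu_T$ on $A^T$,
\[
\sum_{\{g,h\}\in E(T)}D(\nu_{\{g,h\}}\|\mu_{\{g,h\}})-\sum_{g\in T}(\deg_Tg-1)D(\nu_g\|\pi)\ge c_1\sum_{g\in T}D(\nu_g\|\pi).
\]
\end{Lemma}

\begin{proof}
Choose a root $o\in T$ and denote the parent of $g\ne o$ by $g'$. Put $\delta_o=D(\nu_o\|\pi)$ and $\delta_g=D(\nu_{\{g',g\}}\|\mu_{\{g',g\}})-D(\nu_{g'}\|\pi)$. The left side is $\sum_g\delta_g$.

Write $\nu_g=(1+\phi_g)\pi$, and put $\iota_o=\phi_o$ and $\iota_g=\phi_g-P_{g^{-1}g'}\phi_{g'}$. By the chain rule, $\delta_g$ is at least the relative entropy of $\nu_g$ with respect to the image of $\nu_{g'}$ under the transition matrix from $g'$ to $g$. This image is $(1+P_{g^{-1}g'}\phi_{g'})\pi$. Hence $|\iota_g|^2\le2\delta_g/\pi_*$ by \eqref{pinsker}.

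We have $\phi_g=\sum_hP_{g^{-1}h}\iota_h$, where $h$ runs over $g$ and its ancestors. The terms with $|g^{-1}h|=n$ define an element of $\ell^2(T;V)$ of norm at most $\sigma_n\|\iota\|$. Therefore
\[
\sum_gD(\nu_g\|\pi)\le\sum_g|\phi_g|^2\le\Big(\sum_{n\ge0}\sigma_n\Big)^2\frac2{\pi_*}\sum_g\delta_g.\qedhere
\]
\end{proof}

Recall Haagerup's inequality \cite{Ha}: if $c$ is supported on $\{|g|=n\}$, then convolution by $c$ on $\ell^2(G)$ has norm at most $(n+1)\|c\|_2$. For $u\in L^2(X,\mu;V)$ define
\[
(U_gu)(x)=P_g\,u(g^{-1}x).
\]

\begin{Lemma}\label{spec}
If $\kappa(\mu)<1$, $E\subset\{|g|=n\}$ and $\int u\,d\mu=0$, then
\[
\Big\|\sum_{g\in E}U_gu\Big\|_2\le|A|^2(n+1)\sigma_n\|u\|_2 .
\]
\end{Lemma}

\begin{proof}
Let $v$ be a scalar function of mean zero which depends only on $x|_{B_R}$. If $|g|>2R$, write $g=g_1g'g_2$ in reduced form with $|g_1|=|g_2|=R$. Conditioning on $x(g_1)$ and $x(g_1g')$ and using the Markov property gives $|\ip{v}{v\circ g^{-1}}|\le\|P_{g'}\|\,\|v\|_2^2$. So this matrix coefficient lies in $\ell^2(G)$.

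Such functions $v$ are dense in $L^2(\mu)\ominus\mathbb C$. Hence the Koopman representation on that space is weakly contained in the regular representation \cite[Theorem 1]{CHH}. Now fix an orthonormal basis of $V$ and apply Haagerup's inequality to each matrix entry of $g\mapsto1_E(g)P_g$.
\end{proof}

The next proposition is the main step.

\begin{Proposition}\label{barrier}
If $\kappa(\mu)<1$, there are $c,\epsilon>0$ such that $F(\gamma)\ge c\,I(\gamma;\alpha)$ for every partition $\gamma$ with $I(\gamma;\alpha)\le\epsilon$.
\end{Proposition}

\begin{proof}
If $I(\gamma;\alpha)=0$, then $F(\gamma)\ge J(\gamma)\ge0$. So if the proposition fails, there are partitions $\gamma_k$ with
\[
0<I_k:=I(\gamma_k;\alpha)\to0,\qquad F(\gamma_k)\le I_k/k .
\]
Write the conditional law of $x(e)$ given $\gamma_k$ as $(1+\phi_k(x))\pi$, and let $D_k(x)$ be its relative entropy with respect to $\pi$. Then $\int\phi_k=0$ and $\int D_k=I_k$, and $\|\phi_k\|_2^2=O(I_k)$ by \eqref{quad}.

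After passing to a subsequence, the limits
\[
w_j=\lim_{k\to\infty}\frac1{I_k}\int_{\{|\phi_k|\le1/j\}}D_k\,d\mu\qquad(j\ge1)
\]
exist. They decrease to some $w\in[0,1]$. Choose $\tau_k\to0$ so slowly that $I_k/\tau_k^2\to0$ and $I_k^{-1}\int_{\{|\phi_k|\le\tau_k\}}D_k\to w$. Thus a proportion $w$ of the information is carried by small values of $\phi_k$, and the rest is carried by rare sets. Steps 1 and 2 deal with the first part and Step 3 with the second. Step 4 combines them. We often omit the index $k$, and $\lim_{\mathcal U}$ denotes the limit along a fixed free ultrafilter.

\medskip

\noindent{\bf Step 1.} Let $\mathcal H_0$ be the space of sequences $u=(u_k)$ of $\gamma_k$-measurable functions $X\to V$ with
\[
\int u_k\,d\mu=0,\qquad\|u_k\|_\infty\to0,\qquad\|u_k\|_2^2=O(I_k).
\]
Put $\ip uv=\lim_{\mathcal U}I_k^{-1}\int\ip{u_k}{v_k}\,d\mu$. Let $\mathcal H$ be the Hilbert space obtained by dividing out the null vectors and completing. The formula $(R_gu)_k=\E(U_gu_k|\gamma_k)$ defines contractions of $\mathcal H$ with $R_g^*=R_{g^{-1}}$. By Lemma \ref{spec},
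\begin{equation}\label{Rnorm}
\Big\|\sum_{g\in E}R_g\Big\|\le|A|^2(n+1)\sigma_n\qquad\text{for }E\subset\{|g|=n\}.
\end{equation}

\medskip

\noindent{\bf Claim 1.} $R_{gh}=R_gR_h$ whenever $|gh|=|g|+|h|$.

\medskip

Let $p$ be the joint law of $(\gamma,g\gamma,gh\gamma)$. Let $q$ be the law with the same marginals for the first two and for the last two terms, under which the outer terms are independent given the middle one. Let $T$ be the path from $e$ to $gh$. By \eqref{glue} and Lemma \ref{defect},
\[
D(p\|q)=I(\gamma;gh\gamma|g\gamma)\le\Delta_\gamma(T)=O(I).
\]
Take $u,v\in\mathcal H_0$, and view $\Theta=\ip{u(x)}{P_{gh}v((gh)^{-1}x)}$ as a function of the outer terms. Then $\int\ip u{R_{gh}v}d\mu=\int\Theta\,dp$ and $\int\ip u{R_gR_hv}d\mu=\int\Theta\,dq$. By the Cauchy-Schwarz inequality and \eqref{pinsker},
\begin{align*}
\Big|\int\Theta\,d(p-q)\Big|&\le D(p\|q)^{1/2}\Big(2\int\Theta^2d(p+q)\Big)^{1/2}\\
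&\le2D(p\|q)^{1/2}\|u\|_\infty\|v\|_2=o(I).
\end{align*}
This proves Claim 1.

The functional $u\mapsto\lim_{\mathcal U}I_k^{-1}\int\ip{u_k}{\phi_k}d\mu$ is bounded, so it is represented by a vector $\varphi\in\mathcal H$. Let $u_k$ be $\phi_k1_{\{|\phi_k|\le\tau_k\}}$ minus its mean. Since $\int\phi_k=0$, this mean has norm at most $\|\phi_k\|_2^2/\tau_k=o(I_k^{1/2})$. By \eqref{quad}, $\|u\|^2=\ip u\varphi=2w$. Hence
\begin{equation}\label{phiw}
\|\varphi\|^2\ge2w .
\end{equation}

\medskip

\noindent{\bf Step 2.} For a family $\mathbf u=(u^s)_{s\in\Sigma^\pm}$ in $\mathcal H$ put
\[
Q(\mathbf u)=\sum_{s\in\Sigma^\pm}\Big(2\ip{u^s}\varphi-\|u^s\|^2-\ip{u^s}{R_su^{s^{-1}}}\Big).
\]
Let $M=|A|^2\sum_{n\ge0}(n+1)\sigma_n<\infty$ and $c_2=1/(2M)$.

\medskip

\noindent{\bf Claim 2.} There is a family $\mathbf u$ with $Q(\mathbf u)\ge2(d-1+c_2)w$.

\medskip

For $0\le t<1$ and $\xi\in\mathcal H$, the equations
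\begin{equation}\label{mess}
m_s=tR_s(\xi-m_{s^{-1}}),\qquad s\in\Sigma^\pm,
\end{equation}
have the unique solution $m_s=(1-t^2R_sR_s^*)^{-1}(tR_s-t^2R_sR_s^*)\xi$. Define $L_t\xi=\xi-\sum_{s\in\Sigma^\pm}m_s$. Since
\[
\big((1-t^2R_sR_s^*)^{-1}R_s\big)^*=(1-t^2R_s^*R_s)^{-1}R_s^*,
\]
the operator $L_t$ is self-adjoint. It is norm continuous in $t$, and $L_0=1$.

Equation \eqref{mess} can be written as $m_s=tR_s\big(L_t\xi+\sum_{s'\ne s^{-1}}m_{s'}\big)$. Substituting this repeatedly into $\xi=L_t\xi+\sum_sm_s$ and using Claim 1, we get
\[
\xi=\sum_{|g|\le n}t^{|g|}R_gL_t\xi+t^n\sum_{s\in\Sigma^\pm}\ \sum_{|g|=n,\ |gs|=n+1}R_gm_s .
\]
By \eqref{Rnorm} the last term tends to $0$, and $\|\xi\|\le M\|L_t\xi\|$. So the spectrum of $L_t$ avoids the interval $(-1/M,1/M)$ for every $t\in[0,1)$. By continuity in $t$ it follows that $L_t\ge1/M$.

Choose $0<t<1$ with $(t^{-1}-1)d/4\le c_2$. Take $\xi=\varphi$ and $u^s=\varphi-m_s$, so that $R_su^{s^{-1}}=t^{-1}m_s$. Then
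\begin{align*}
Q(\mathbf u)&=\sum_{s\in\Sigma^\pm}\big(\|\varphi\|^2-\|m_s\|^2-t^{-1}\ip{u^s}{m_s}\big)\\
&=(d-1)\|\varphi\|^2+\ip\varphi{L_t\varphi}-(t^{-1}-1)\sum_{s\in\Sigma^\pm}\ip{\varphi-m_s}{m_s}.
\end{align*}
As $\ip{\varphi-m_s}{m_s}\le\|\varphi\|^2/4$, we obtain $Q(\mathbf u)\ge(d-1+c_2)\|\varphi\|^2$. Claim 2 now follows from \eqref{phiw}.

\medskip

\noindent{\bf Step 3.} Fix $j\ge1$ and let $W=\{|\phi|>1/j\}$. This set is $\gamma$-measurable and $\mu(W)=O(I)$. By Lemma \ref{cut} there are sets $W'\subset W$ with clusters of bounded size (the bound depends on $k$) and $\mu(W\setminus W')=o(1)\mu(W)$. For $\omega=\{W',X\setminus W'\}$ we then have $H(\omega|\gamma)=o(I)$.

Let $T(x)$ be the cluster of $x$ in $W'$. Define a partition $\gamma'\succeq\gamma\vee\omega$ as follows. On $X\setminus W'$ it agrees with $\gamma$. On $W'$ it records $T(x)$ and the $\gamma$-atoms of all points $g^{-1}x$, $g\in T(x)$. By construction,
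\begin{equation}\label{same}
(g\gamma')(x)=\gamma'(x)\qquad\text{for }x\in W',\ g\in T(x),
\end{equation}
where $\gamma'(x)$ denotes the atom containing $x$.

The partition $\gamma'$ is reached from $\gamma\vee\omega$ by finitely many operations of the following kind, with $s\in\Sigma^\pm$. For $x\in W'$, record whether $s^{-1}x\in W'$, and if so record the current atom of $s^{-1}x$. Each operation is covered by Lemma \ref{split}, 2). Using also Lemma \ref{split}, 1) and Lemma \ref{defect}, we get
\begin{equation}\label{upper}
J(\gamma')\le F(\gamma')\le F(\gamma)+H(\omega|\gamma)\le o(I).
\end{equation}

Let $D'(x)$ be the relative entropy with respect to $\pi$ of the conditional law of $x(e)$ given $\gamma'$. For $s\in\Sigma^\pm$, let $D'_s(x)$ be the relative entropy with respect to $\mu_{\{e,s\}}$ of the conditional law of $(x(e),x(s))$ given $\gamma'\vee s\gamma'$. Then $D'_s(x)=D'_{s^{-1}}(s^{-1}x)$, and hence $J(\gamma')=J_1+J_2$, where
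\begin{align*}
J_1&=\int_{W'}\Big(\frac12\sum_{s\in\Sigma^\pm\cap T(x)}D'_s+\sum_{s\in\Sigma^\pm\setminus T(x)}D'_s-(d-1)D'\Big)d\mu,\\
J_2&=\sum_{s\in\Sigma}\int_{X\setminus(W'\cup sW')}D'_s\,d\mu-(d-1)\int_{X\setminus W'}D'\,d\mu .
\end{align*}
The function $D'$ is bounded and equals $D$ off $W$. Also $\int_WD'\ge\int_WD$ by convexity. Therefore
\begin{equation}\label{mass}
\int_{W'}D'\,d\mu\ge(1-w_j)I-o(I),\qquad\int_{X\setminus W'}D'\,d\mu\le w_jI+o(I).
\end{equation}

The set $\{x\in W':s\notin T(x)\}$ is $\gamma'$-measurable, and $\E(D'_s|\gamma')\ge D'$ by convexity. So
\[
J_1\ge\int_{W'}\Big(\frac12\sum_{s\in\Sigma^\pm\cap T(x)}D'_s-(\deg_{T(x)}e-1)D'\Big)d\mu .
\]
Since $\mu$ is invariant, we may replace the integrand by its average over the finite set $\{g^{-1}x:g\in T(x)\}$. By \eqref{same}, its sum over this set is the left side of Lemma \ref{tree}, with $T=T(x)$ and with $\nu$ the law of the coordinates in $T$ on the atom $\gamma'(x)$. That lemma and \eqref{mass} give
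\begin{equation}\label{J1}
J_1\ge c_1\int_{W'}D'\,d\mu\ge c_1(1-w_j)I-o(I).
\end{equation}

\medskip

\noindent{\bf Step 4.} By Claim 2 and density, there is a family $\mathbf u$ in $\mathcal H_0$ with
\[
Q(\mathbf u)\ge2(d-1+c_2)w-2/j .
\]
For $s\in\Sigma$ and $x\in X$ define a function on $A\times A$ by
\[
\Psi_x(a,b)=u^s(x)(a)+u^{s^{-1}}(s^{-1}x)(b).
\]
It depends only on the $(\gamma\vee s\gamma)$-atom of $x$, and it tends to $0$ uniformly as $k\to\infty$. By \eqref{DV}, $D'_s\ge Z_s$, where
\[
Z_s(x)=\E\big(\Psi_x(x(e),x(s))\,\big|\,\gamma'\vee s\gamma'\big)-\log\int e^{\Psi_x}d\mu_{\{e,s\}} .
\]
Since $\|Z_s\|_\infty\to0$ and $\mu(W'\cup sW')=O(I)$,
\[
\int_{X\setminus(W'\cup sW')}D'_s\,d\mu\ge\int_XZ_s\,d\mu-o(I).
\]
As $\int\Psi_x\,d\mu_{\{e,s\}}=0$, the logarithm in $Z_s$ is at most $(\frac12+o(1))\int\Psi_x^2\,d\mu_{\{e,s\}}$. Hence
\begin{align*}
\int_XZ_s\,d\mu\ge{}&\int\ip{u^s+u^{s^{-1}}}{\phi}\,d\mu\\
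&-\frac12\int\Big(|u^s|^2+|u^{s^{-1}}|^2+2\ip{u^s}{U_su^{s^{-1}}}\Big)d\mu-o(I).
\end{align*}
Sum over $s\in\Sigma$ and divide by $I$. The right side then has limit $Q(\mathbf u)/2$ along $\mathcal U$. Combining this with \eqref{upper}, \eqref{mass} and \eqref{J1}, we obtain
\[
0\ge c_1(1-w_j)+(d-1+c_2)w-\frac1j-(d-1)w_j .
\]
Letting $j\to\infty$ gives $0\ge c_1(1-w)+c_2w$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
1) By the martingale theorem it suffices to prove \eqref{main} for finite $\beta$. Put $\delta=H(\beta)$, and let $c,\epsilon$ be as in Proposition \ref{barrier}. Since $I(\alpha^K;\beta^G)\le|K|\log|A|$, we may assume that $(1+1/c)\delta\le\epsilon$.

List $G=\{g_1=e,g_2,\dots\}$ in order of non-decreasing length, and put $\beta_n=\bigvee_{i\le n}g_i\beta$. Each $g_{n+1}$ has the form $sg_i$ with $i\le n$ and $s\in\Sigma^\pm$, so $g_{n+1}\beta\preceq s\beta_n$. By Lemma \ref{split},
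\[
F(\beta_n)\le F(\beta)\le\delta\qquad\text{for all }n.
\]
Moreover $I(\beta_1;\alpha)\le\delta$ and $I(\beta_{n+1};\alpha)\le I(\beta_n;\alpha)+\delta$. If $I(\beta_n;\alpha)\le\epsilon$, then Proposition \ref{barrier} gives $I(\beta_n;\alpha)\le\delta/c$, and hence $I(\beta_{n+1};\alpha)\le\epsilon$. By induction, $I(\beta_n;\alpha)\le\delta/c$ for all $n$.

Choose a finite subtree $T\supset K\cup\{e\}$. Lemma \ref{defect} gives
\[
I(\alpha^K;\beta_n)\le C_T\big(1+(d-1)/c\big)\delta ,
\]
and \eqref{main} follows as $n\to\infty$. By \eqref{main}, a set in the Pinsker $\sigma$-algebra is independent of every $\alpha^K$. It therefore has measure $0$ or $1$.

2) Suppose that $\mu$ has completely positive entropy. Seward \cite[Corollary 1.5]{S2} proved that for a free action with this property, the Koopman representation on $L^2(\mu)\ominus\mathbb C$ is a multiple of the regular representation. For unit vectors $u,v\in V$, the function $c(g)=\ip u{P_gv}$ is a matrix coefficient of this representation. Let $c_n$ be its restriction to $\{|g|=n\}$. Haagerup's inequality gives
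\[
\|c_n\|_2^2=\sum_gc_n(g)c(g)\le(n+1)\|c_n\|_2 .
\]
Summing over $u,v$ in an orthonormal basis of $V$, we get $\sigma_n\le|A|(n+1)$. Hence $\kappa(\mu)\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Recode $X$ over the finite group $X|_{B_R}$, with $R$ large. We may then assume that every letter occurs, and that membership in $X$ is decided by the pairs $(x(g),x(gs))$, $s\in\Sigma$. The subgroup $\{x\in X:x(e)=1_A\}$ is the direct product of its restrictions to the components of $G\setminus\{e\}$. So the Haar measure $\mu$ is a Markov chain.

The law of $(x(e),x(g))$ is uniform on one of the finitely many subgroups of $A\times A$. By mixing, this subgroup is $A\times A$ for all but finitely many $g$. Thus $P_g=0$ for these $g$, so $\kappa(\mu)=0$ and Theorem \ref{thm1} applies.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
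After recoding, membership in $X$ is decided by the pairs $(x(g),x(gs))$, $s\in\Sigma$. Let $\mu$ be the given measure. Choose $\epsilon_0>0$ such that $x(e)\ne y(e)$ implies $\rho(x,y)\ge\epsilon_0$.

Let $\omega_t\subset G$ be a random set, independent of $x$, which contains each element independently with probability $t$. Seward \cite[Corollary 7.2]{S1} proved that the Rokhlin entropy of a free action with finite generator $\alpha$ is at most $\int_0^1\E\,H(\alpha|\alpha^{\omega_t\setminus\{e\}})\,dt$. So we can fix $t\in(0,1)$ such that $\omega=\omega_t$ satisfies $\E\,H(\alpha|\alpha^\omega)>0$.

Put $z=(\omega,x|_\omega)$, and let $\mu_z$ be the conditional law of $x$ given $z$. Call the components of $G\setminus\omega$ {\it cells}. Let $\nu_z$ be the measure under which the restrictions to different cells are independent, each with the same law as under $\mu_z$, and the restriction to $\omega$ is $x|_\omega$. No edge meets two cells, so $\nu_z(X)=1$. By invariance,
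\[
p=\E\,(\nu_z\times\nu_z)\{(x,y):x(g)\ne y(g)\}
\]
does not depend on $g$, and $p>0$ by the choice of $t$. Put $\eta=\epsilon_0p$.

Now let $|F_n|\to\infty$. For $h,k\in G$, the probability that $h$ and $g^{-1}k$ lie in the same cell is at most $(1-t)^{|h^{-1}g^{-1}k|}$. So the expected proportion of $g\in F_n$ for which this happens tends to $0$. Pass to a subsequence $\{F'_n\}$ along which, almost surely, this proportion tends to $0$ for all $h$ and $k$. Then, for almost every $z$, any two points of $Y_z=\operatorname{supp}(\nu_z)$ which differ on only finitely many cells satisfy
\[
\frac1{|F'_n|}\sum_{g\in F'_n}\rho(gx,gy)\to0 .
\]
Such pairs are dense in $Y_z\times Y_z$, because $Y_z$ is a product over the cells.

Next consider
\[
\Xi(x,y)=\limsup_{n\to\infty}\frac1{|F'_n|}\,\sharp\{g\in F'_n:x(g^{-1})\ne y(g^{-1})\}.
\]
Changing $x$ and $y$ on finitely many cells does not affect $\Xi$. By Kolmogorov's zero-one law, $\Xi$ is $\nu_z\times\nu_z$-a.e.\ equal to a constant $\Xi_z$. By Fatou's lemma, $\E\,\Xi_z\ge p$. Fix $z$ with $\Xi_z\ge p$ for which the previous paragraph applies. Then the pairs with $\Xi\ge p$ are dense in $Y_z\times Y_z$. Since $\Xi$ vanishes on the diagonal, $\nu_z$ has no atoms, and so $Y_z$ is perfect.

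Each of the two conditions defining a mean Li-Yorke set with modulus $\eta$ for $\mathcal F$ determines a $G_\delta$ set of pairs. We have shown that both sets are dense in $Y_z\times Y_z$. Mycielski's theorem \cite{My} gives a Cantor set in $Y_z$ all of whose off-diagonal pairs lie in both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Form the bipartite graph which joins each triple $g\{e,a,b\}$ to its three elements. As $a$ and $b$ are free, this graph is a forest. Call a finite set $K\subset G$ {\it closed} if it meets each component of the forest in the empty set, a single element, or a connected union of triples. Every finite set lies in a closed one.

Any solution of the equations contained in a closed set extends to a point of $X$, by working outwards. In particular $X$ is non-trivial. Solutions on two disjoint closed sets extend simultaneously. Indeed, each triple on a path joining the two sets has a third element off the path, which can be used to satisfy its equation. Hence $\alpha^K$ and $g\alpha^K$ are independent whenever $K$ is closed and $K\cap gK=\emptyset$. So $\mu$ is mixing, and it has completely positive entropy by Corollary \ref{cor2}.

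Let $\ell:G\to\mathbb Z$ be the homomorphism sending every element of $\Sigma$ to $-1$. Order $G$ by the value of $\ell$, and break ties by any bi-invariant order on $G$. The result is bi-invariant, and $a,b\in\Phi$. As $x(e)=x(a)+x(b)$, we have $H(\alpha|\alpha^\Phi)=0$.

Let $\Lambda_n$ be the set of positive words of length $n$ in $a$ and $b$. Iterating the defining equation gives
\begin{equation}\label{iter}
x(g)=\sum_{w\in\Lambda_n}x(gw)\qquad(x\in X,\ g\in G).
\end{equation}
Enumerate $G=\{g_1,g_2,\dots\}$ and put
\[
S=\big\{(g_jw)^{-1}:\ j\ge1,\ w\in\Lambda_n,\ n\ge j+|\ell(g_j)|\big\}.
\]
Here $\ell((g_jw)^{-1})=n-\ell(g_j)\ge j$. So $S$ has only finitely many elements below any given $g$.

Let $y\in W_S(x,G)$. Then $x(s^{-1})=y(s^{-1})$ for all but finitely many $s\in S$. For fixed $j$ the sets $g_j\Lambda_n$ are pairwise disjoint, so $x$ and $y$ agree on $g_j\Lambda_n$ for large $n$. By \eqref{iter}, $x(g_j)=y(g_j)$. As $j$ is arbitrary, $y=x$.
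\end{proof}

\end{document}
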